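\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Complex hypercontractivity with the sharp logarithmic gain]{Complex hypercontractivity on the Hamming cube\\ with the sharp logarithmic gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 47A30, 60E15}

\begin{abstract}
Let $1<p\leq q<\infty$, and let $z\in\mathbb{C}$ satisfy Weissler's condition
\begin{align*}
|p-2-z^{2}(q-2)|\leq p-|z|^{2}q,
\end{align*}
under which the Hermite operator $T_{z}$ is a contraction from $L^{p}$ to $L^{q}$ on $\{-1,1\}^{n}$. We show that, unless both sides of this condition vanish, $T_z$ satisfies a stronger inequality between Lorentz--Zygmund spaces, with a constant independent of $n$. In particular, $|T_{z}f|$ exceeds $t\|f\|_{p}$ with probability at most $Ct^{-q}/\sqrt{\log t}$. This is a complex $L^{p}$ counterpart of Talagrand's convolution inequality. At critical exponents the logarithms are optimal, and the excluded points must be excluded. Applications to small sets and to Gauss space are given.
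\end{abstract}
\maketitle

\section{Introduction}
\subsection{Complex hypercontractivity and tails}
Let $\PP$ be the uniform probability measure on $\{-1,1\}^{n}$, and let $\E$ and $\|\cdot\|_{p}$ be the corresponding expectation and norms. For $z\in\mathbb{C}$, the Hermite operator acts on complex valued functions by
\begin{align*}
T_{z}\sum_{S\subset\{1,\ldots,n\}}a_{S}w_{S}=\sum_{S\subset\{1,\ldots,n\}}z^{|S|}a_{S}w_{S},\qquad w_{S}(x)=\prod_{j\in S}x_{j}.
\end{align*}
For $1\leq p\leq q<\infty$, denote by $\Omega_{p,q}$ the set of all $z$ such that
\begin{align}\label{weis}
|p-2-z^{2}(q-2)|\leq p-|z|^{2}q.
\end{align}
Weissler's conjecture \cite{W}, which is now a theorem, says that
\begin{align}\label{hyp}
\|T_{z}f\|_{q}\leq\|f\|_{p}
\end{align}
holds for all $n$ and $f$ exactly when $z\in\Omega_{p,q}$. The case $p=q$, where $\Omega_{p,p}$ is a lens, is the main theorem of Ivanisvili and Nazarov \cite{IN}.

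At a typical boundary point of $\Omega_{p,q}$, neither the constant nor the exponents in (\ref{hyp}) can be improved. We will show that both spaces can. Let $f^{*}$ be the nonincreasing rearrangement of $|f|$ on $(0,1)$. Put $I(\alpha)=\alpha\sqrt{\log(e/\alpha)}$, and define the Lorentz--Zygmund quasinorms
\begin{align*}
[f]_{p,a}=\left(\int_{0}^{1}\Big(I(\alpha)^{1/p}f^{*}(\alpha)\Big)^{a}\,\frac{d\alpha}{I(\alpha)}\right)^{1/a},\qquad [f]_{p,\infty}=\sup_{0<\alpha<1}I(\alpha)^{1/p}f^{*}(\alpha).
\end{align*}
Thus $[f]_{p,p}=\|f\|_{p}$. We call $z\in\Omega_{p,q}$ \emph{exceptional} if $|z|^{2}q=p$, so that both sides of (\ref{weis}) vanish. With $p'=\frac{p}{p-1}$, the exceptional cases for $p>1$ are
\begin{align}\label{list}
p=q,\ z=\pm1;\qquad p=q=2,\ |z|=1;\qquad p<2,\ q=p',\ z=\pm i\sqrt{p-1}.
\end{align}

\begin{theorem}\label{main}
Let $1<p\leq q<\infty$, and let $z\in\Omega_{p,q}$ be nonexceptional. There exists $C=C(p,q,z)$ such that for all $n\geq1$ and all $f:\{-1,1\}^{n}\to\mathbb{C}$,
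\begin{align}\label{lor}
[T_{z}f]_{q,b}\leq C\,[f]_{p,a}\qquad\text{whenever}\quad 1\leq a\leq p,\quad q\leq b\leq\infty.
\end{align}
In particular,
\begin{align}\label{tail}
\PP\big(|T_{z}f|>t\|f\|_{p}\big)\leq\frac{C}{t^{q}\sqrt{\log t}}\qquad\text{for all}\quad t\geq2.
\end{align}
\end{theorem}

For $a=p$ and $b=q$, inequality (\ref{lor}) is equivalent to (\ref{hyp}) by the tensor power trick. On the other hand, (\ref{hyp}) and Markov's inequality give only $t^{-q}$ in (\ref{tail}). The next theorem shows that the gain is the right one, and it determines the order of the tails at every nonzero point of the lens. The sign $\asymp$ means equality up to positive factors depending only on $p,q,z$.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $z\in\Omega_{p,p}\setminus\{0\}$. Let $q\geq p$ be the largest exponent for which $z\in\Omega_{p,q}$.
\begin{itemize}
\item[(i)] For $t\geq2$,
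\begin{align*}
\sup_{n\geq1,\ \|f\|_{p}\leq1}\PP\big(|T_{z}f|>t\big)\asymp
\begin{cases}
t^{-q}(\log t)^{-1/2}, & |z|^{2}q<p,\\
t^{-q}, & |z|^{2}q=p.
\end{cases}
\end{align*}
\item[(ii)] Suppose that $|z|^{2}q<p$, and that $z\notin\Omega_{r,q}$ for all $r<p$. Let $\theta:(0,1)\to[1,\infty)$ be nonincreasing and unbounded. Then, for any $a$ and $b$, inequality (\ref{lor}) becomes false if $(T_{z}f)^{*}$ is multiplied by $\theta$, or if $f^{*}$ is divided by $\theta$.
\end{itemize}
\end{theorem}

If $p\neq2$ and $z$ is a boundary point of the lens off the coordinate axes, then $q=p$ and the assumptions of (ii) hold, see Section~\ref{local}. We do not determine the best constants, and we do not treat the range $q<p$.

\subsection{Two conjectures: Weissler's and Talagrand's}
Inequality (\ref{hyp}) is due to Bonami \cite{Bon} for real $z$, and to Beckner \cite{Bec} in the last case of (\ref{list}). Weissler \cite{W} proved it outside the ranges $2<p\leq q<3$ and $3/2<p\leq q<2$. Within these ranges, Ivanisvili and Nazarov \cite{IN} settled the case $p=q$, and Huang and Ivanisvili \cite{HI} settled the case $p<q$ in 2026. Wu \cite{Wu1,Wu2} has since studied the two-point inequality for $q<p$, and its extremizers for $z$ outside $\Omega_{p,q}$. For the Gaussian theory see Epperson \cite{Ep}, Lieb \cite{Lieb}, and Janson \cite{Jan}. All these results concern Lebesgue norms.

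When $p=q=1$, the lens collapses to $[-1,1]$, and (\ref{tail}) becomes the convolution conjecture of Talagrand \cite{Tal}. Its Gaussian version was proved by Eldan and Lee \cite{EL} up to an iterated logarithm, and then in full by Lehec \cite{Leh}. On the cube, the corresponding results are due to Chen \cite{Chen} and to Lu, Guo, and Fang \cite{LGF}; Shaposhnikov \cite{Sh} gave another proof. From this line of work we take the idea of integrating by parts along a predictable drift. In Gauss space this is the F\"ollmer drift used in \cite{EL,Leh}, and a drift adapted to the coordinates of the cube appears in \cite{Sh}.

Those proofs use the fact that $T_{z}$ is a Markov operator. For nonreal $z$, the kernel of $T_{z}$ has total variation exponentially large in $n$. Our substitute for positivity is a linear estimate, Lemma~\ref{tensor}, which is obtained by perturbing the two-point inequality.

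\subsection{Applications}
The first application is a complex small-set expansion inequality.

\begin{corollary}\label{sets}
Let $p,q,z$ be as in Theorem~\ref{main}. Suppose that $|f|\leq\mathbf{1}_{A}$ and $|g|\leq\mathbf{1}_{B}$, where $\PP(A)=\alpha>0$ and $\PP(B)=\beta>0$. Then
\begin{align*}
|\E\, g\,T_{z}f|\leq C(p,q,z)\,\frac{\alpha^{1/p}\,\beta^{1/q'}}{\big(\log\frac{e}{\alpha}\big)^{1/(2p')}\big(\log\frac{e}{\beta}\big)^{1/(2q)}}.
\end{align*}
\end{corollary}

Indeed, the Hardy--Littlewood rearrangement inequality and H\"older's inequality for the measure $d\alpha/I(\alpha)$ give
\begin{align}\label{dual}
|\E fg|\leq\int_{0}^{1}f^{*}g^{*}\,d\alpha\leq[f]_{r,a}\,[g]_{r',a'},\qquad 1<r<\infty,\quad 1\leq a\leq\infty.
\end{align}
It remains to take $a=1$, $b=\infty$ in (\ref{lor}), and to note that $[\mathbf{1}_{A}]_{r,1}=\int_{0}^{\alpha}I^{-1/r'}\leq C_{r}\,\alpha I(\alpha)^{-1/r'}$.

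For example, the choice $z=\rho\in(0,1)$, $p=1+\rho$, $q=p'$ gives
\begin{align*}
\E\,\mathbf{1}_{A}T_{\rho}\mathbf{1}_{A}\leq C_{\rho}\,\alpha^{\frac{2}{1+\rho}}\Big(\log\frac{e}{\alpha}\Big)^{-\frac{\rho}{1+\rho}}.
\end{align*}
The usual small-set expansion theorem \cite[Chapter 9]{OD} lacks the last factor. With this factor, the bound has the order attained by Hamming balls as $n\to\infty$. Its Gaussian analog is a consequence of Borell's theorem \cite{Bor}. Our second application covers complex parameters in Gauss space. Let $T_{z}^{G}$ be the operator that multiplies Hermite polynomials of total degree $d$ by $z^{d}$.

\begin{corollary}
Theorem~\ref{main} holds for $T_{z}^{G}$ acting on polynomials on $\mathbb{R}^{k}$ with the standard Gaussian measure, with a constant independent of $k$.
\end{corollary}

To see this, recall Beckner's central limit argument \cite{Bec}. For each polynomial $P$, it provides functions $f_{n}$ on cubes such that $(f_{n},T_{z}f_{n})\to(P,T_{z}^{G}P)$ in distribution, and $\sup_{n}\|f_{n}\|_{r}<\infty$ for all $r<\infty$. The rearrangements then converge almost everywhere, and
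\begin{align}\label{domin}
f_{n}^{*}(\alpha)\leq\alpha^{-1/(2p)}\|f_{n}\|_{2p}.
\end{align}
So we may pass to the limit in (\ref{lor}), by Fatou's lemma on the left and by dominated convergence on the right.

\section{The proof}

Throughout, $1<p\leq q<\infty$, and the letters $c,C$ denote positive constants depending only on $p,q,z$. In Sections~\ref{wave}--\ref{finish} the point $z\in\Omega_{p,q}$ is nonexceptional. We first show that $T_{z}$ stays bounded after composition with certain first order difference operators. We then show that a function on which all these operators are bounded cannot concentrate near one large value.

\subsection{The local condition and its null direction}\label{local}
The facts in this section are standard, compare \cite[Section 2.2]{IN}. For $v\in\mathbb{C}$, put
\begin{align*}
Q_{p}(v)=|v|^{2}+(p-2)(\Re v)^{2},\qquad\cD(v)=Q_{p}(v)-Q_{q}(zv).
\end{align*}
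Then
\begin{align*}
2\cD(v)=(p-|z|^{2}q)|v|^{2}+\Re\big[(p-2-z^{2}(q-2))v^{2}\big].
\end{align*}
Hence $z\in\Omega_{p,q}$ if and only if the real quadratic form $\cD$ is nonnegative, and $z$ is exceptional if and only if $\cD\equiv0$. In the latter case $|p-2|/p=|q-2|/q$, so $q=p$ or $q=p'$, and we arrive at (\ref{list}).

Since $Q_{q}(zv)=\sup_{v'}\,(2\Re(zvv')-Q_{q'}(v'))$, the condition $\cD\geq0$ says that
\begin{align*}
2\Re(zvv')\leq Q_{p}(v)+Q_{q'}(v')\qquad\text{for all}\quad v,v'\in\mathbb{C}.
\end{align*}
Thus $\Omega_{p,q}=\Omega_{q',p'}$. By (\ref{list}), the two pairs of exponents also have the same exceptional points.

Raising $q$ by $\varepsilon$ subtracts $\varepsilon(\Re zv)^{2}$ from $\cD(v)$. So $q$ cannot be raised if and only if $\cD$ has a null vector $v$ with $\Re zv\neq0$. Likewise, $p$ cannot be lowered if and only if $\cD$ has a null vector with $\Re v\neq0$. At a boundary point of $\Omega_{p,q}$ there is a null vector $v\neq0$, and differentiating $\cD(e^{i\phi}v)$ at $\phi=0$ gives
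\begin{align*}
(p-2)\,\Re v\,\Im v=(q-2)\,\Re zv\,\Im zv.
\end{align*}
Therefore, when $p=q\neq2$ and $z$ is off the axes, neither $\Re v$ nor $\Re zv$ vanishes.

\subsection{The wave equation and a two-point inequality with a remainder}\label{wave}
We need a lower bound for the deficit in the known two-point inequality. The function $V$ below is modeled on the mixed norm in Janson's flow \cite{Jan}.

\begin{lemma}\label{deficit}
Let $n=1$. Then $\|T_{z}f\|_{q}<\|f\|_{p}$ for every nonconstant $f$. Moreover, there exists $r_{0}\in(0,1/4)$ such that for $f=1+vx$ with $|v|\leq r_{0}$,
\begin{align}\label{rem}
\|f\|_{p}^{p}-\|T_{z}f\|_{q}^{p}\geq c\,\big(\cD(v)+|v|^{4}\big).
\end{align}
\end{lemma}

\begin{proof}
Let $f=v_{0}+vx$ with $v\neq0$. For real $\sigma,\tau$, set
\begin{align*}
F_{\pm}=v_{0}+\sigma v\pm\tau zv,\qquad W=\frac{|F_{+}|^{q}+|F_{-}|^{q}}{2},\qquad V=W^{p/q}.
\end{align*}
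The function $V$ is convex and of class $C^{1}$. On almost every horizontal or vertical line it is smooth off a finite set, so its derivative along the line is absolutely continuous. Let $\Diamond$ be the square $|\sigma|+|\tau|\leq1$. Integrating $V_{\sigma\sigma}$ in $\sigma$ and $V_{\tau\tau}$ in $\tau$, we obtain the derivatives of $V$ along the sides of $\Diamond$. This gives d'Alembert's identity
\begin{align}\label{dal}
\iint_{\Diamond}(V_{\sigma\sigma}-V_{\tau\tau})&=2\big(V(1,0)+V(-1,0)-V(0,1)-V(0,-1)\big)\\
&=4\big(\|f\|_{p}^{p}-\|T_{z}f\|_{q}^{p}\big).\nonumber
\end{align}
Off the zeros of $F_{\pm}$, put $\xi_{\pm}=v/F_{\pm}$ and $\pi_{\pm}=|F_{\pm}|^{q}/(2W)$, so that $\pi_{+}+\pi_{-}=1$. Direct differentiation gives
\begin{align*}
\frac{V_{\sigma\sigma}}{pV}&=\sum_{\pm}\pi_{\pm}Q_{q}(\xi_{\pm})-(q-p)\Big(\sum_{\pm}\pi_{\pm}\Re\xi_{\pm}\Big)^{2}\geq\sum_{\pm}\pi_{\pm}Q_{p}(\xi_{\pm}),\\
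\frac{V_{\tau\tau}}{pV}&=\sum_{\pm}\pi_{\pm}Q_{q}(z\xi_{\pm})-(q-p)\Big(\frac{W_{\tau}}{qW}\Big)^{2},
\end{align*}
where we used Jensen's inequality in the first line. By (\ref{dal}),
\begin{align}\label{int}
\|f\|_{p}^{p}-\|T_{z}f\|_{q}^{p}\geq\frac{p}{4}\iint_{\Diamond}V\left(\pi_{+}\cD(\xi_{+})+(q-p)\Big(\frac{W_{\tau}}{qW}\Big)^{2}\right).
\end{align}
When $v_{0}=1$ and $v$ is small, the functions $V,W,\pi_{+}$ are comparable to $1$ on $\Diamond$, and
\begin{align}\label{xi}
\xi_{+}=v-\sigma v^{2}-\tau zv^{2}+O(|v|^{3}).
\end{align}
Since $\cD\not\equiv0$, there are three cases.

(i) Suppose $\cD$ is positive definite. Then $\cD(\xi_{+})\geq c|\xi_{+}|^{2}$, and both claims follow from (\ref{int}).

(ii) Suppose $\cD=\lambda^{2}$ for a nonzero real linear functional $\lambda$, and $z\notin\mathbb{R}$. The values of $\xi_{+}$ on $\Diamond$ cover an open set, so the integral in (\ref{int}) is positive. The functionals $\lambda(\cdot)$ and $\lambda(z\,\cdot)$ are linearly independent, whence
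\begin{align*}
\iint_{\Diamond}\lambda(v-\sigma v^{2}-\tau zv^{2})^{2}=2\lambda(v)^{2}+\frac{\lambda(v^{2})^{2}+\lambda(zv^{2})^{2}}{3}\geq2\cD(v)+c|v|^{4}.
\end{align*}
By (\ref{xi}), the integral of $\cD(\xi_{+})$ is at least half of this quantity minus $C|v|^{6}$. This proves (\ref{rem}).

(iii) Suppose $\cD$ has rank one and $z\in\mathbb{R}$. Then $z\neq0$ and $p<q$, since otherwise $\cD=(1-z^{2})Q_{p}$. We have $W_{\tau}(\sigma,0)=0$, and $W_{\tau\tau}=qW\sum\pi_{\pm}Q_{q}(z\xi_{\pm})>0$ almost everywhere. So the last term in (\ref{int}) has a positive integral. For $v_{0}=1$ and small $v$, we get $|W_{\tau}|\geq c|\tau||v|^{2}$, and this term contributes at least $c|v|^{4}$. Finally, $\cD(v)\leq2\cD(\xi_{+})+C|v|^{4}$ by (\ref{xi}), and (\ref{rem}) follows.
\end{proof}

\subsection{Perturbations that cost nothing to first order}
If $\cD$ has rank one, fix a null vector $v\neq0$ and put $\omega=zv$. If $\cD$ is positive definite, put $\omega=1$. In both cases $\omega\neq0$, and
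\begin{align}\label{null}
|(\Re\omega)\,zv-\omega\,\Re zv|\leq C\sqrt{\cD(v)}\qquad\text{for all}\quad v\in\mathbb{C},
\end{align}
because the expression under the modulus is real linear in $v$ and vanishes on the null space of $\cD$.

For $u\in[-1,1]$, define two operators on functions on $\{-1,1\}$ by
\begin{align*}
L(u)g(x)=|u|\big(g(\operatorname{sign}u)-g(x)\big),\qquad\cA(u)g(x)=q(\Re\omega)\,L(u)g(x)-\omega\,u\,x\,g(x),
\end{align*}
with $L(0)=0$. Note that
\begin{align}\label{Lform}
L(u)(v_{0}+vx)=(u-|u|x)v,\qquad\text{and hence}\qquad\E\,L(u)g=\E\,uxg.
\end{align}

\begin{lemma}\label{pert}
Let $n=1$. For all $u\in[-1,1]$ and all complex $\zeta$ with $|\zeta|\leq2$,
\begin{align*}
\|(\Id+\zeta\cA(u))T_{z}\|_{L^{p}\to L^{q}}\leq1+Cu^{2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\|f\|_{p}=1$ and $\delta=1-\|T_{z}f\|_{q}\geq0$. It suffices to prove that
\begin{align}\label{goal}
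\|(\Id+\zeta\cA(u))T_{z}f\|_{q}\leq1-\delta+C|u|\sqrt{\delta}+Cu^{2},
\end{align}
since $C|u|\sqrt{\delta}\leq\delta+C^{2}u^{2}$. The norm of $\cA(u)$ is at most $C|u|$. So (\ref{goal}) follows from the triangle inequality whenever $\delta$ or $|u|$ is bounded below. By Lemma~\ref{deficit} and compactness, we may therefore assume that $|u|$ is small, and that $f$ is a multiple of $1+vx$ with $|v|<r_{0}$. Then $\delta\geq c(\cD(v)+|v|^{4})$.

Put $h=1+zvx$. The values of $h$ stay away from zero, so the $L^{q}$ norm is smooth near $h$, uniformly in $v$. Hence
\begin{align*}
\|h+\zeta\cA(u)h\|_{q}\leq\|h\|_{q}+C\,\big|\E\,\bar{h}|h|^{q-2}\cA(u)h\big|+Cu^{2}.
\end{align*}
By (\ref{Lform}) and Taylor's formula,
\begin{align*}
\E\,\bar{h}|h|^{q-2}L(u)h=uzv+O(|u||v|^{2}),\qquad\E\,x|h|^{q}=q\,\Re zv+O(|v|^{2}).
\end{align*}
Consequently,
\begin{align*}
\E\,\bar{h}|h|^{q-2}\cA(u)h=qu\big((\Re\omega)\,zv-\omega\,\Re zv\big)+O(|u||v|^{2})\stackrel{(\ref{null})}{=}O\big(|u|\sqrt{\delta}\big).
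\end{align*}
Dividing by $\|1+vx\|_{p}\geq1$, we obtain (\ref{goal}).
\end{proof}

Let $\cA'(u)$ be the operator constructed in the same way from the triple $(q',p',z)$, which is admissible and nonexceptional by Section~\ref{local}. We denote by $S^{\top}$ the transpose of $S$ for the bilinear pairing $\E fg$, so that $T_{z}^{\top}=T_{z}$. We claim that for some $K=K(p,q,z)$,
\begin{align}\label{both}
\big\|(\Id+\zeta\cA(u))\,T_{z}\,(\Id+\zeta'\cA'(u')^{\top})\big\|_{L^{p}\to L^{q}}\leq e^{Ku^{2}+K(u')^{2}},\qquad|\zeta|,|\zeta'|\leq1.
\end{align}
Indeed, this operator equals
\begin{align*}
\tfrac12(\Id+2\zeta\cA(u))T_{z}+\tfrac12\big((\Id+2\zeta'\cA'(u'))T_{z}\big)^{\top}+\zeta\zeta'\cA(u)T_{z}\cA'(u')^{\top}.
\end{align*}
Lemma~\ref{pert} applies to the first two terms, and the third has norm at most $C|uu'|$.

\subsection{Induction on dimension with predictable coefficients}
We return to $\{-1,1\}^{n}$. A \emph{drift} is a sequence $u=(u_{1},\ldots,u_{n})$ of real functions such that $u_{j}$ depends only on $x_{1},\ldots,x_{j-1}$, and $\sum u_{j}^{2}\leq1$ at every point. A \emph{backward drift} $u'$ is defined in the same way, except that $u'_{j}$ depends only on $x_{j+1},\ldots,x_{n}$. A subscript $j$ on a two-point operator means that it acts in $x_{j}$, with the other variables as parameters. Put
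\begin{align*}
L_{u}=\sum_{j}L_{j}(u_{j}),\qquad X_{u}=\sum_{j}u_{j}x_{j},\qquad\cA_{u}=\sum_{j}\cA_{j}(u_{j})=q(\Re\omega)L_{u}-\omega X_{u},
\end{align*}
and $\cA'_{u'}=\sum_{j}\cA'_{j}(u'_{j})$.

\begin{lemma}\label{tensor}
For every drift $u$ and every backward drift $u'$, the four operators
\begin{align*}
T_{z},\qquad\cA_{u}T_{z},\qquad T_{z}(\cA'_{u'})^{\top},\qquad\cA_{u}T_{z}(\cA'_{u'})^{\top}
\end{align*}
have norm at most $e^{2K}$ from $L^{p}$ to $L^{q}$.
\end{lemma}

\begin{proof}
Fix $|\zeta|,|\zeta'|\leq1$, and set
\begin{align*}
P_{j}=\Id+\zeta\cA_{j}(u_{j}),\qquad R_{j}=\Id+\zeta'\cA'_{j}(u'_{j})^{\top},\qquad S_{j}=e^{-Ku_{j}^{2}}P_{j}\,T_{z,j}\,R_{j}\,e^{-K(u'_{j})^{2}}.
\end{align*}
Neither $u_{j}$ nor $u'_{j}$ depends on $x_{j}$. By (\ref{both}), $S_{j}$ is a contraction from $L^{p}(x_{j})$ to $L^{q}(x_{j})$ for all values of the other variables. Thus, for fixed $x_{j+1},\ldots,x_{n}$,
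\begin{align*}
\|S_{j}g\|_{L^{q}(x_{1},\ldots,x_{j})}\leq\big\|\,\|g\|_{L^{p}(x_{j})}\big\|_{L^{q}(x_{1},\ldots,x_{j-1})}\stackrel{\mathrm{Minkowski}}{\leq}\big\|\,\|g\|_{L^{q}(x_{1},\ldots,x_{j-1})}\big\|_{L^{p}(x_{j})}.
\end{align*}
Taking the norm in $L^{p}(x_{j+1},\ldots,x_{n})$ and iterating, we get $\|S_{n}\cdots S_{1}f\|_{q}\leq\|f\|_{p}$.

Next we reorder this product. Let $j<k$. The operators $e^{-Ku_{j}^{2}}P_{j}$ and $T_{z,j}$ involve only $x_{1},\ldots,x_{j}$, while $T_{z,k}$ and $R_{k}e^{-K(u'_{k})^{2}}$ involve only $x_{k},\ldots,x_{n}$. So the former commute with the latter. Also, $e^{-Ku_{j}^{2}}$ commutes with $P_{k}$, since it does not depend on $x_{k}$. Similarly, $e^{-K(u'_{k})^{2}}$ commutes with $R_{j}$. Therefore
\begin{align*}
S_{n}\cdots S_{1}=e^{-K\sum u_{j}^{2}}\,\big(P_{n}\cdots P_{1}\,T_{z}\,R_{n}\cdots R_{1}\big)\,e^{-K\sum(u'_{j})^{2}}.
\end{align*}
It follows that the operator in parentheses has norm at most $e^{2K}$. It is a polynomial in $\zeta,\zeta'$, and by Cauchy's formula its coefficients obey the same bound. The coefficients of $1,\zeta,\zeta',\zeta\zeta'$ are the four operators in the statement.
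\end{proof}

\subsection{Every small set has a drift}
The following lemma is a discrete form of F\"ollmer's construction.

\begin{lemma}\label{drift}
Let $G\geq0$ and $\PP(G>0)\leq\alpha\leq e^{-4}$. Then there exists a drift $u$ such that
\begin{align*}
\E\,X_{u}G\geq\tfrac16\sqrt{\log(1/\alpha)}\;\E G.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\E G=1$. Write $\E(G\,|\,x_{1},\ldots,x_{k})=\prod_{j\leq k}(1+m_{j}x_{j})$, where $m_{j}\in[-1,1]$ depends only on $x_{1},\ldots,x_{j-1}$. Let $R=\frac12\log(1/\alpha)\geq2$. Put $\tilde{m}_{j}=m_{j}$ if $m_{1}^{2}+\cdots+m_{j}^{2}\leq R$, and $\tilde{m}_{j}=0$ otherwise. Then $u=\tilde{m}/\sqrt{R}$ is a drift. Conditioning on $x_{1},\ldots,x_{j}$ shows that $\E\,\tilde{m}_{j}x_{j}G=\E\,\tilde{m}_{j}^{2}G$, whence
\begin{align}\label{XG}
\E\,X_{u}G=\frac{1}{\sqrt{R}}\,\E\,G\sum_{j}\tilde{m}_{j}^{2}.
\end{align}
Let $\tilde{G}=\prod(1+\tilde{m}_{j}x_{j})$. Integrating successively in $x_{n},\ldots,x_{1}$, we see that $\tilde{G}^{2}/\prod(1+\tilde{m}_{j}^{2})$ has mean $1$. So $\E\tilde{G}^{2}\leq e^{R}$. On the set $E=\{\sum m_{j}^{2}\leq R\}$ we have $G=\tilde{G}$, and the Cauchy--Schwarz inequality gives
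\begin{align*}
\E\,G\mathbf{1}_{E}\leq\E\,\tilde{G}\mathbf{1}_{\{G>0\}}\leq e^{R/2}\alpha^{1/2}=\alpha^{1/4}\leq\tfrac12.
\end{align*}
Off $E$ we have $\sum\tilde{m}_{j}^{2}\geq R-1\geq R/2$. Thus the right hand side of (\ref{XG}) is at least $\sqrt{R}/4$.
\end{proof}

\subsection{Convexity in place of the chain rule}
The next lemma is an embedding of Sobolev type. It applies to an arbitrary function on the cube.

\begin{lemma}\label{embed}
Suppose that $\|h\|_{q}\leq1$, and that $\|\cA_{u}h\|_{q}\leq1$ for every drift $u$. Then
\begin{align}\label{htail}
\PP(|h|>t)\leq\frac{C}{t^{q}\sqrt{\log t}}\qquad\text{for all}\quad t\geq2,
\end{align}
and $[h]_{q,b}\leq C$ for all $b\in[q,\infty]$.
\end{lemma}

\begin{proof}
Fix a smooth $\eta\geq0$ supported in $[1/2,4]$, with $\eta\geq1$ on $[1,2]$. Let $g=h/t$. We claim that for every drift $u$,
\begin{align}\label{key}
\E\,X_{u}\,\eta(|g|)\leq C\,\E\,|g|^{q-1}|\cA_{u}g|\leq Ct^{-q}.
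\end{align}
The second inequality is H\"older's. If $\Re\omega=0$, the first one holds because $\cA_{u}g=-\omega X_{u}g$ and $\eta(r)\leq Cr^{q}$. So let $\Re\omega\neq0$, and define
\begin{align*}
\Phi(r)=Mr^{q}+r^{q}\int_{0}^{r}\frac{\eta(s)}{s^{q+1}}\,ds,\qquad r\geq0.
\end{align*}
The second summand is smooth, vanishes on $[0,1/2]$, and is a positive multiple of $r^{q}$ on $[4,\infty)$. Hence $\Phi$ is convex if $M=M(q)$ is large. Moreover,
\begin{align}\label{Phi}
0\leq\Phi'(r)\leq Cr^{q-1},\qquad r\Phi'(r)-q\Phi(r)=\eta(r).
\end{align}
The value $L_{u}g(x)$ is a combination of differences $g(x')-g(x)$ with nonnegative coefficients. Since $\Phi(|\cdot|)$ is convex on $\mathbb{C}$, we have the pointwise inequality
\begin{align*}
L_{u}\Phi(|g|)\geq\Phi'(|g|)\,\Re\Big(\frac{\bar{g}}{|g|}\,L_{u}g\Big),
\end{align*}
whose right hand side is understood as $0$ where $g=0$. Now substitute
\begin{align*}
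L_{u}g=\frac{\omega}{q\,\Re\omega}\,X_{u}g+\frac{1}{q\,\Re\omega}\,\cA_{u}g,
\end{align*}
and observe that the coefficient of $X_{u}g$ has real part exactly $1/q$. Taking expectations, we obtain
\begin{align*}
\E\,X_{u}\Phi(|g|)\stackrel{(\ref{Lform})}{=}\E\,L_{u}\Phi(|g|)\geq\frac1q\,\E\,X_{u}|g|\Phi'(|g|)-C\,\E\,|g|^{q-1}|\cA_{u}g|.
\end{align*}
In view of (\ref{Phi}), this is (\ref{key}).

The function $G=\eta(|g|)$ vanishes off $\{|h|\geq t/2\}$, a set of measure at most $(2/t)^{q}$. For large $t$, Lemma~\ref{drift} and (\ref{key}) give
\begin{align*}
\PP(t<|h|\leq2t)\leq\E G\leq\frac{C}{t^{q}\sqrt{\log t}}.
\end{align*}
Summing over $t,2t,4t,\ldots$, we get (\ref{htail}) for large $t$. After increasing $C$, it holds for all $t\geq2$.

Finally, take $t=C_{1}I(\alpha)^{-1/q}$ with $C_{1}\geq2$. Since $I(\alpha)\leq\sqrt{\alpha}$, we have $\log t\geq\frac{1}{2q}\log(e/\alpha)$. So (\ref{htail}) gives $\PP(|h|>t)<\alpha$ when $C_{1}$ is large. This means that $[h]_{q,\infty}\leq C_{1}$. For $q\leq b<\infty$, we use $[h]_{q,b}^{b}\leq[h]_{q,\infty}^{b-q}\|h\|_{q}^{q}$.
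\end{proof}

\subsection{Duality: one logarithm on each side}\label{finish}
We can now prove Theorem~\ref{main}. Inequality (\ref{tail}) follows at once from Lemmas~\ref{tensor} and~\ref{embed}.

To prove (\ref{lor}), let $S$ be either $T_{z}$ or $\cA_{u}T_{z}$, where $u$ is a drift. Let $\|g\|_{q'}\leq1$. The transposed form of Lemma~\ref{tensor} says that
\begin{align*}
\|S^{\top}g\|_{p'}\leq C\qquad\text{and}\qquad\|\cA'_{u'}S^{\top}g\|_{p'}\leq C\quad\text{for every backward drift } u'.
\end{align*}
Apply Lemma~\ref{embed} for the triple $(q',p',z)$, with the coordinates in reverse order. Since $a'\geq p'$, it gives $[S^{\top}g]_{p',a'}\leq C$. Therefore
\begin{align*}
|\E\,g\,Sf|=|\E\,f\,S^{\top}g|\stackrel{(\ref{dual})}{\leq}C[f]_{p,a}.
\end{align*}
Taking the supremum over $g$, we find that both $\|T_{z}f\|_{q}$ and $\sup_{u}\|\cA_{u}T_{z}f\|_{q}$ are at most $C[f]_{p,a}$. A second application of Lemma~\ref{embed}, this time to a multiple of $T_{z}f$, yields (\ref{lor}). \qed

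\subsection{Why can the logarithms not be improved?}
It remains to prove Theorem~\ref{sharp}. The exponent $q$ there is finite because $|z|^{2}q\leq p$. The upper bounds in (i) follow from (\ref{tail}), and from (\ref{hyp}) with Markov's inequality. For the lower bounds it suffices to consider large $t$.

Let $\xi$ be a standard Gaussian variable. For $v\in\mathbb{C}$, put
\begin{align*}
e_{v,n}=e^{-Q_{p}(v)/2}\prod_{j=1}^{n}\Big(1+\frac{vx_{j}}{\sqrt{n}}\Big),\qquad e_{v}=e^{v\xi-\frac{v^{2}}{2}-\frac{Q_{p}(v)}{2}},\qquad\tilde{e}_{v}=e^{zv\xi-\frac{z^{2}v^{2}}{2}-\frac{Q_{p}(v)}{2}}.
\end{align*}
The product equals $\exp\big(v\sum x_{j}/\sqrt{n}-v^{2}/2+O(n^{-1/2})\big)$. So $(e_{v,n},T_{z}e_{v,n})\to(e_{v},\tilde{e}_{v})$ in distribution, jointly for finitely many $v$, and all moments stay bounded. In view of (\ref{domin}), we may test our inequalities on the limits. We have
\begin{align}\label{gauss}
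|e_{v}|^{p}=e^{m_{0}\xi-m_{0}^{2}/2},\qquad|\tilde{e}_{v}|^{q}=e^{m\xi-m^{2}/2}\,e^{-q\cD(v)/2},\qquad m_{0}=p\,\Re v,\quad m=q\,\Re zv.
\end{align}

Suppose first that $z$ is nonexceptional. Since $q$ cannot be raised, $\cD$ has a null vector $v$ with $\Re zv\neq0$. Multiplying it by a real number, we arrange that $m>0$ and $e^{m^{2}/2}=t^{q}$. Then $\|e_{v}\|_{p}=1$, while
\begin{align*}
\PP(|\tilde{e}_{v}|>t)=\PP(\xi>m)\geq\frac{c\,e^{-m^{2}/2}}{m}\geq\frac{c}{t^{q}\sqrt{\log t}}.
\end{align*}
This proves (i) in the nonexceptional case.

Under the assumptions of (ii), the null vectors form a line, and they also satisfy $\Re v\neq0$. Hence $|m_{0}|\to\infty$ as $m\to\infty$. Substitute $\alpha=\PP(\xi>y)$. For $y\geq0$, we have $I(\alpha)\asymp e^{-y^{2}/2}$ and $|d\alpha|/I(\alpha)\asymp dy$. By (\ref{gauss}),
\begin{align*}
I(\alpha)^{1/p}e_{v}^{*}(\alpha)\asymp e^{-(y-|m_{0}|)^{2}/(2p)},\qquad I(\alpha)^{1/q}\tilde{e}_{v}^{\,*}(\alpha)\asymp e^{-(y-m)^{2}/(2q)}.
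\end{align*}
The range $\alpha>1/2$ contributes $o(1)$. Thus both sides of (\ref{lor}) are comparable to $1$, and they come from bumps that move to $y=+\infty$, where $\theta\to\infty$. Inserting $\theta$ sends the left hand side to infinity, and inserting $1/\theta$ sends the right hand side to zero. This proves (ii).

Now let $z$ be exceptional. In the first two cases of (\ref{list}), $T_{z}$ is a surjective isometry of $L^{p}$. Then $T_{z}f$ can be any normalized indicator function, and the lower bound $ct^{-q}$ is clear. In the last case $q=p'$, $z$ is purely imaginary, and $\cD\equiv0$. Take a large $m$, let $N=\lceil m\rceil$, and define $v_{k}$ by $zv_{k}=m/q+ik$ for $0\leq k<N$. By (\ref{gauss}), there are unimodular constants $\epsilon_{k}$ such that
\begin{align*}
\sum_{k}\epsilon_{k}\tilde{e}_{v_{k}}=e^{(m\xi-m^{2}/2)/q}\sum_{k}e^{ik(\xi-m)}.
\end{align*}
On the event $m<\xi<m+1/m$, whose probability is at least $ce^{-m^{2}/2}/m$, this sum has modulus at least $cme^{m^{2}/(2q)}$. On the other hand, the numbers $p\,\Re v_{k}$ form an arithmetic progression with a fixed nonzero step. Therefore
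\begin{align*}
\Big\|\sum_{k}\epsilon_{k}e_{v_{k}}\Big\|_{p}^{p}\leq\int_{\mathbb{R}}\Big(\sum_{k}e^{-(y-p\Re v_{k})^{2}/(2p)}\Big)^{p}dy\leq Cm,
\end{align*}
because the inner sum is bounded and has integral $O(N)$. After normalizing the input, we see that the output exceeds $t=cm^{1/q}e^{m^{2}/(2q)}$ with probability at least $ce^{-m^{2}/2}/m\geq ct^{-q}$. Every large $t$ arises in this way, and Theorem~\ref{sharp} is proved. \qed

\end{document}
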